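\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Closed Universe in Cosmic Gravidynamics}\\[0.4cm]
{\large\bf Subcritical Density and Lifetime without Symmetry}\\[1cm]
{\large\bf Abstract}
\end{center}
Mashkevich found that a closed Friedmann universe governed by the
projected Einstein equation can have a density below the critical
one, though only for a limited time. We extend both parts of this
result to inhomogeneous universes. Every shape of the three-sphere
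admits an arbitrarily long subcritical era. The main theorem says
that, under an energy condition, a universe which stays within a
fixed bi-Lipschitz factor of a round sphere has a finite lifetime,
bounded by a power of its initial radius in Hubble units. No symmetry,
smallness or curvature bound is assumed. The hypothesis on shape can
be dropped for dust with non-negative spatial scalar curvature, and
for universes with a single mirror symmetry. These lifetime theorems
apply also to irrotational dust in general relativity.\\[0.6cm]
Keywords: projected Einstein equation, cosmic time, closed universe,
critical density, recollapse

\begin{flushright}
Some say the world will end in fire,\\ Some say in ice.\\ R. Frost
\end{flushright}

\section*{Introduction}

Cosmic gravidynamics \cite{M} takes spacetime to be a product of
cosmic time and cosmic space, and imposes only the spatial components
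of the Einstein equation. The Friedmann model then acquires an
integral of motion $L$, and a closed universe of radius $R$ is
subcritical precisely while $R<L$. Related equations appear in
\cite{KT,Mu,KMR}, where the missing constraints are interpreted as an
additional dust, in general with a heat flux.

The criterion $R<L$ says that a closed universe can be subcritical,
and also that it cannot expand subcritically forever. Our objective is
to find what survives when homogeneity and isotropy are given up. The
first statement extends by standard methods. The second leads to the
closed-universe recollapse problem \cite{BGT}, because inhomogeneities
might sustain the expansion. Averaged equations do leave room for
such behaviour \cite{Bu}.

Recollapse or finite lifetime has been proved for Bianchi IX models
\cite{LW}, for spherically symmetric models \cite{Bo,Burnett}, and for
small perturbations of the Friedmann model with a scalar field
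\cite{Sp}. The strong energy condition alone does not suffice
\cite{CH}. Without symmetry, long-time evolution has been studied
through the monotonicity of a reduced volume \cite{An,FM,Lott}; the
convergence of the spatial geometry obtained there rests on
scale-invariant curvature bounds. We know of no earlier lifetime bound
for expanding universes on $S^3$ that needs neither a continuous
symmetry, nor nearly symmetric data, nor a curvature bound.

We prove such a bound. The reduced volume is borrowed from the works
just cited. The new step is to average the spatial connection over
cosmic time. The curvature of the average is controlled by the loss of
reduced volume, however large the instantaneous curvature may be. The
topology of $S^3$ keeps that curvature away from zero, so the reduced
volume is lost at a definite rate.

Next we give two cases in which no assumption on shape is needed.
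Finally we return to the critical density and say what remains open.

\section{The inhomogeneous closed universe}
\subsection{The projected equation}

We put $8\pi\kappa=1$, where $\kappa$ is the gravitational constant,
and take no cosmological term. The metric is smooth and has the form
\begin{equation}\label{metric}
g=-dt^2+h_t\quad\hbox{on }[t_0,t_+)\times S^3,\qquad t_+\le\infty .
\end{equation}
The index $0$ refers to $\partial_t$. The indices $a,b,\dots$ refer to
an orthonormal spatial frame, parallel along the $t$-lines, and are
summed when repeated. Let $K=\frac12h^{-1}\dot h$, with trace $\theta$
and trace-free part $\sigma$. Let $v=dV_t/dV_{t_0}$, so that
$\dot v=\theta v$. We write $\Ric$ and $\Sc$ for the Ricci and scalar
curvatures of $h_t$, and $\cR_{\mu\nu}$ for the Ricci tensor of $g$.
The standard identities are
\begin{align}
\cR_{00}&=-\dot\theta-|K|^2,\label{ray}\\
\cR_{0a}&=\nabla_bK_{ab}-\nabla_a\theta,\label{cod}\\
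\cR_{ab}&=\dot K_{ab}+\theta K_{ab}+\Ric_{ab},\label{evo}\\
G_{00}&=\tfrac12(\Sc-|\sigma|^2)+\tfrac13\theta^2.\label{gauss}
\end{align}
The field equation is $G_{ab}=T_{ab}$. The constraints are not
imposed. In particular, $G_{00}=\rho+\rho_d$, where $\rho$ is the
matter density and the defect $\rho_d$ need not vanish.

\subsection{The energy condition}

We say that condition (E) holds if, for some constant $N\ge1$,
\begin{equation}
|\cR_{\mu\nu}|\le N\,\cR_{00}\qquad(\mu,\nu=0,1,2,3).\tag{E}
\end{equation}
By the field equation,
$$
\cR_{00}=\tfrac12(G_{00}+T_{aa}),\quad \cR_{0a}=G_{0a},\quad
\cR_{ab}=T_{ab}+\tfrac12(G_{00}-T_{cc})\delta_{ab}.
$$
Thus (E) holds with $N=3$ if $G_{\mu\nu}$ obeys the dominant energy
condition and the mean pressure is non-negative. These are the energy
conditions of Lin and Wald \cite{LW}. It holds with $N=1$ for the
Friedmann solutions of \cite{M} with $\rho,p,L\ge0$. Condition (E)
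restricts the violation of all four constraints but does not exclude
it. No equation of motion or conservation law is assumed for matter.

\subsection{Radius, shape, and the origin of time}

The radius of a slice of volume $V(t)$ is $R(t)=(V(t)/2\pi^2)^{1/3}$.
For $D\ge1$, the slice is called {\em $D$-round} if
\begin{equation}\label{round}
a^2\hat h\le h_t\le D^2a^2\hat h
\end{equation}
for some number $a>0$ and some metric $\hat h$ on $S^3$ of constant
curvature $1$. Both $a$ and $\hat h$ may depend on the slice in any
way. The condition involves no derivatives of $h_t$, and every slice
satisfies it for some $D$.

We choose the origin of time so that $t_0>0$ and $\theta\le3/t_0$ on
the initial slice. For an expanding universe, one may take $1/t_0$ to
be the largest initial value of the Hubble rate $\theta/3$.

\subsection{The lifetime theorem}

\begin{theorem}\label{main}
Assume {\rm (E)}. There is a constant $C$, depending only on $N$, such
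that the following holds for every $D\ge1$, with $\eta=\exp(-CD^3)$.

{\rm (a)} If the slice at a time $t\le t_+/4$ is $D$-round, then
\begin{equation}\label{step}
t\le CD^4R(t),\qquad \frac{R(3t)}{3t}\le e^{-\eta}\,\frac{R(t)}{t}.
\end{equation}

{\rm (b)} If all slices are $D$-round, then
\begin{equation}\label{life}
t_+\le12\,t_0\Bigl(1+CD^4\,\frac{R(t_0)}{t_0}\Bigr)^{\gamma},
\qquad\gamma=\frac{\log3}{\eta}.
\end{equation}

{\rm (c)} If $t_+=\infty$, no sufficiently late slice is $D$-round.
\end{theorem}

The proof occupies Sections 2--4. It uses $\dot K$ only under time
integrals. It therefore also allows $T_{ab}$ to jump at isolated
instants, as in the quantum jumps of \cite{M}, provided that $h$, $K$
and their spatial derivatives remain continuous.

\section{The reduced volume}
\subsection{Deviation from the Milne expansion}

Put $X=K-I/t$ and $z=t(3-t\theta)$. From (\ref{ray}),
\begin{equation}\label{z}
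\dot z=t^2(|X|^2+\cR_{00}),\qquad
\partial_t\log(v/t^3)=-z/t^2 .
\end{equation}
Suppose $\cR_{00}\ge0$. Since $z(t_0)\ge0$, the function $z$ is
non-negative and non-decreasing. Hence $R(t)/t$ is non-increasing.
Also $\dot\theta\le-\theta^2/3$, and $\theta$ cannot blow up before
$t_+$. Therefore
\begin{equation}\label{theta}
-\frac3{t_+-t}\le\theta\le\frac3t .
\end{equation}

\subsection{Loss of reduced volume}

Part (a) of Theorem \ref{main} is invariant under a constant rescaling
of $g$. To prove it, we may take the time in question to be $1$, so
that $t_+\ge4$. Write $dV=dV_1$ and $V=V(1)$, and define
$$
\varepsilon(x)=z(2,x)-z(1,x),\qquad
\varepsilon_*=V^{-1}\!\int\varepsilon\,dV .
$$
By (\ref{theta}), $\theta(1)\le3$ and $\theta(2)\ge-3/2$. On every
$t$-line, (\ref{ray}) and (\ref{z}) then give
\begin{equation}\label{eps}
0\le\varepsilon\le12,\qquad
\int_1^2(|X|^2+\cR_{00})\,dt\le\varepsilon,\qquad
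\int_1^2|K|^2dt\le5 .
\end{equation}
For $t\ge2$ we have $z\ge\varepsilon$, so
$v(3)/27\le e^{-\varepsilon/6}v(1)$. Since
$e^{-\varepsilon/6}\le1-\varepsilon/18$ on $[0,12]$, integration over
the slice yields
\begin{equation}\label{loss}
R(3)/3\le e^{-\varepsilon_*/54}R(1).
\end{equation}
Our task is to bound $\varepsilon_*$ from below.

\section{The time-averaged connection}
\subsection{Frame and connection}

For $\mathbb R^3$-valued forms, write
$(\alpha\times\beta)^a=\epsilon_{abc}\alpha^b\wedge\beta^c$ and
$\alpha\cdot\beta=\alpha^a\wedge\beta^a$. For a connection form
$\omega$ and a one-form $w$, put
$$
d_\omega=d+\omega\times,\qquad
F(\omega)=d\omega+\tfrac12\omega\times\omega,\qquad
\cF(\omega,w)=\bigl(F(\omega)-\tfrac12w\times w,\ d_\omega w\bigr).
$$
The pair $\cF$ vanishes when $w$ is an orthonormal coframe of
hyperbolic space and $\omega$ is its connection.

Choose a global, positively oriented orthonormal coframe $e^a$ at
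$t=1$, and propagate it by $\dot e^a=K_{ab}e^b$. Let
$\Sigma=\frac12e\times e$, let $\omega$ be the Levi-Civita connection
of $h_t$, and let $F=F(\omega)$. Then
\begin{equation}\label{cartan}
d_\omega e=0,\qquad
F^a=(\Ric_{ab}-\tfrac12\Sc\,\delta_{ab})\Sigma^b .
\end{equation}
Differentiating the first equation gives
$d_\omega\dot e+\dot\omega\times e=0$, whose solution is
$\dot\omega^a=\epsilon_{acd}(\nabla_cK_{bd})e^b$. This matrix is
trace-free, and its antisymmetric part is given by (\ref{cod}):
\begin{equation}\label{sym}
\dot\omega\cdot\Sigma=0,\qquad \dot\omega\cdot e=-\cR_{0a}\Sigma^a .
\end{equation}

Put $w=e/t$, so that $\dot w^a=X_{ab}w^b$, and put
$\cH=F-\frac12w\times w$. For $1\le t\le2$, eq.~(\ref{evo}) and (E)
give
$$
\Ric+2t^{-2}I=-\dot X+O(|X|+|X|^2+N\cR_{00}).
$$
By (\ref{cartan}), it follows that
\begin{equation}\label{H}
\cH^a=-(\dot X_{ab}-\tfrac12\dot X_{cc}\delta_{ab})\Sigma^b
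+O(|X|+|X|^2+N\cR_{00}).
\end{equation}

\subsection{Averaging}

Let $J=[1,1+\delta]$, with $\delta\le1$ to be fixed below. Let
$\phi\ge0$ be the symmetric tent function on $J$ that vanishes at the
ends and has integral $1$. Averages are taken at a fixed point of
$S^3$:
$$
\av f=\int_J\phi f\,dt,\qquad
\bar e=\av e,\quad\bar w=\av w,\quad\bar\omega=\av\omega,
$$
$$
\beta=\omega-\bar\omega,\qquad B^2=\av{|\beta|^2}.
$$
Norms of forms are those of $h_1$. The letter $c$ denotes absolute
constants, and $C$ denotes constants that depend only on $N$ and
$\delta$. By (\ref{eps}), for $t\in J$,
\begin{equation}\label{close}
|e_t-e_1|\le c\sqrt\delta,\qquad
|w_t-w_1|\le c\sqrt{\delta\varepsilon}.
\end{equation}

Integrate the term $\dot X$ of (\ref{H}) by parts in time. Whether or
not a factor $e-\bar e$ is present, the result is bounded by
$c\int_J(|\dot\phi|+\phi|K|)|X|\,dt$. The Cauchy--Schwarz inequality
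and (\ref{eps}) thus give, at every point,
\begin{equation}\label{avH}
|\av{\cH}|+|\av{(e-\bar e)\cdot\cH}|\le C\sqrt\varepsilon .
\end{equation}

The curvature of the average differs from the average of the curvature
by a term quadratic in $\beta$. We have no bound on $\nabla K$, so
this term cannot be estimated by integrating $\dot\omega$ directly.
The next two subsections estimate it in another way.

\subsection{The fluctuation is almost symmetric and trace-free}

Let $\Xi$ be either $e$ or $\Sigma$, and put $f=\beta\cdot\Xi$. If
$\beta^a=\beta_{ab}e^b$, these two forms represent the antisymmetric
part and the trace of $\beta_{ab}$. By (\ref{sym}) and (E),
$$
|\dot f|\le c|K||\beta|+cN\cR_{00}.
$$
Let $t_m$ be the midpoint of $J$. From (\ref{eps}),
$$
|f_t-f_{t_m}|^2\le c\,\Bigl|\int_{t_m}^t|\beta_u|^2du\Bigr|
+C\varepsilon^2 .
$$
For $u$ between $t_m$ and $t$ we have $\phi(t)\le\phi(u)$. Hence
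$\av{|f-f_{t_m}|^2}\le c\delta B^2+C\varepsilon^2$. Since
$\av\beta=0$, eq.~(\ref{close}) gives
$|\av f|=|\av{\beta\cdot(\Xi-\Xi_1)}|\le c\sqrt\delta\,B$. The mean
minimizes the mean square deviation, so
\begin{equation}\label{f}
\av{|f|^2}\le|\av f|^2+\av{|f-f_{t_m}|^2}
\le c\delta B^2+C\varepsilon^2 .
\end{equation}

\subsection{An integral identity}

Expanding $F(\bar\omega)$ about $\omega$, and averaging the expansion
of $F$ about $\bar\omega$, we obtain
\begin{equation}\label{two}
F(\bar\omega)=F-d_\omega\beta+\tfrac12\beta\times\beta,\qquad
F(\bar\omega)=\av F-\tfrac12\av{\beta\times\beta}.
\end{equation}
Since $d_\omega e=0$, the form
$e\cdot d_\omega\beta=-d(e\cdot\beta)$ integrates to zero over $S^3$.
Multiply the first equation by $e$, integrate over $S^3$, and average.
Multiply the second by $\bar e$ and integrate. The left-hand sides
agree, and therefore
\begin{equation}\label{id}
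-\frac12\int\av{(e+\bar e)\cdot(\beta\times\beta)}
=\int\av{(e-\bar e)\cdot F}.
\end{equation}

On the left we use
$$
-e\cdot(\beta\times\beta)
=(\beta_{ab}\beta_{ba}-\beta_{aa}\beta_{bb})\,dV_t .
$$
This quadratic form equals the squared norm of the matrix $\beta_{ab}$,
minus twice the squared norm of its antisymmetric part, minus the
square of its trace. By (\ref{close}) and (\ref{f}), the left-hand side
of (\ref{id}) is at least
$$
\int\bigl[(1-c\sqrt\delta)B^2-C\varepsilon^2\bigr]dV .
$$
We now fix $\delta$, an absolute constant, so small that
$c\sqrt\delta\le\frac12$ here and that $|\bar w-e_1|\le\frac12$ by
(\ref{close}).

On the right we use $\av{e-\bar e}=0$:
$$
\av{(e-\bar e)\cdot F}=\av{(e-\bar e)\cdot\cH}
+\tfrac12\av{(e-\bar e)\cdot(w\times w-w_1\times w_1)}.
$$
By (\ref{close}) and (\ref{avH}), this has norm at most
$C\sqrt\varepsilon$. As $\varepsilon\le12$, we conclude that
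\begin{equation}\label{B}
\int B^2dV\le C\int\sqrt\varepsilon\,dV .
\end{equation}

\subsection{Curvature of the average}

From (\ref{two}), $d_\omega w=0$ and $\av\beta=0$,
\begin{align*}
F(\bar\omega)-\tfrac12\bar w\times\bar w
&=\av{\cH}-\tfrac12\av{\beta\times\beta}
+\tfrac12\av{(w-\bar w)\times(w-\bar w)},\\
d_{\bar\omega}\bar w&=-\av{\beta\times(w-\bar w)}.
\end{align*}
By (\ref{close}) and (\ref{avH}), both have norm at most
$C(\sqrt\varepsilon+B^2)$. With (\ref{B}) and the Cauchy--Schwarz
inequality, this proves the following.

\begin{lemma}\label{avg}
Under {\rm (E)}, the smooth forms $\bar\omega,\bar w$ satisfy
$$
|\bar w-e_1|\le\tfrac12,\qquad
\int|\cF(\bar\omega,\bar w)|\,dV\le CV\sqrt{\varepsilon_*},
$$
where $C$ depends only on $N$.
\end{lemma}

\section{The obstruction on the three-sphere}
\subsection{A lower bound on curvature}

If $\cF$ vanished, the three-sphere would be immersed in hyperbolic
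space, which is impossible. We need a quantitative form of this fact.
The tools are the usual radial gauge and a bounded two-form on
hyperbolic space whose differential dominates the volume form.

\begin{lemma}\label{gap}
On the unit sphere $(S^3,\hat h)$, let $\omega$ and $w$ be smooth
$\mathbb R^3$-valued one-forms. Suppose that $|w(u)|\le\ell|u|$ for
all tangent vectors $u$, and that $\vol_w=w^1\wedge w^2\wedge w^3$ is
positive. Then, for $0<s\le\pi$ and with norms taken in $\hat h$,
\begin{equation}\label{gapeq}
\int\vol_w\le c\ell^2\,\frac{\sin^2s}{s^3}
+c\ell^2s\,e^{c\ell s}\int|\cF(\omega,w)|\,d\hat V .
\end{equation}
\end{lemma}

\begin{proof}
Form the $\mathfrak{so}(3,1)$ connection with
$A^0{}_a=A^a{}_0=w^a$ and $A^a{}_c=\epsilon_{abc}\omega^b$. The rotation
and boost parts of its curvature are the two members of $\cF$. We
denote this curvature by $\cF$ as well.

Let $\mathcal B$ be the open ball of radius $s$ about a point $p$, and
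let $r$ be the distance from $p$. Let $U:\mathcal B\to SO^+(3,1)$ be
parallel transport from $p$ along radial geodesics. Only the boost part
of $A$ changes Euclidean lengths, so $\|U^{\pm1}\|\le e^{\ell s}$. The
connection $A'=U^{-1}AU+U^{-1}dU$ has no radial component, and its
curvature is $\cF'=U^{-1}\cF U$. In polar coordinates its angular
components vanish at $r=0$, and their $r$-derivatives are components
of $\cF'$. Hence, along each ray,
$$
|A'|(r)\le\frac c{\sin r}\int_0^r|\cF'|(r')\sin r'\,dr',
$$
and so
\begin{equation}\label{radial}
\int_{\mathcal B}|A'|\,d\hat V\le cs^2e^{c\ell s}
\int_{\mathcal B}\frac{|\cF|}{\sin r}\,d\hat V .
\end{equation}

Let $n=(1,0,0,0)$ and define
$$
Y=U^{-1}n=(Y^0,\mathbf Y),\qquad W=U^{-1}An=(W^0,\mathbf W).
$$
Then
\begin{equation}\label{YW}
dY=W-A'Y,\qquad dW=\cF'Y-A'\wedge W .
\end{equation}
Because $U$ is a proper orthochronous Lorentz matrix and $An=(0,w)$,
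$$
Y^0=\sqrt{1+|\mathbf Y|^2},\qquad Y^0W^0=\mathbf Y\cdot\mathbf W,
\qquad W^1\wedge W^2\wedge W^3=Y^0\vol_w .
$$
Also $|Y|\le e^{\ell s}$ and $|W|\le c\ell e^{\ell s}$. Since
$\partial_rY=W(\partial_r)$ and $\mathbf Y(p)=0$, we have
$|\mathbf Y|\le c\ell s\,e^{\ell s}$.

Consider the two-form
$$
\Theta=\frac{\mathbf Y\cdot(\mathbf W\times\mathbf W)}{2Y^0}.
$$
Its numerator is
$\epsilon_{\mu\nu\alpha\beta}n^\mu Y^\nu W^\alpha\wedge W^\beta$.
Applying $U$ to all four arguments turns it into
$-\mathbf u\cdot(w\times w)$, where $\mathbf u$ is the spatial part of
$Un$. As $(Un)^0=Y^0$, we have $|\mathbf u|<Y^0$. Thus
$|\Theta|\le c\ell^2$, with no exponential factor.

Differentiating $\Theta$ by means of (\ref{YW}) gives
$$
d\Theta=\Bigl(3-\frac{|\mathbf Y|^2}{(Y^0)^2}\Bigr)\vol_w+E,\qquad
|E|\le c\ell^2e^{c\ell s}(|A'|+s|\cF|).
$$
The first term is at least $2\vol_w$. Apply Stokes' theorem on
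concentric balls with radii increasing to $s$. By (\ref{radial}) and
$\sin r\le s$,
$$
2\int_{\mathcal B}\vol_w\le c\ell^2\sin^2s
+c\ell^2s^2e^{c\ell s}\int_{\mathcal B}\frac{|\cF|}{\sin r}\,d\hat V .
$$
Now integrate over the centre $p$. A ball of radius $s$ has volume at
least $s^3/c$, and the integral of $1/\sin r$ over it is at most
$2\pi s^2$. Fubini's theorem gives (\ref{gapeq}).
\end{proof}

\subsection{Proof of the lifetime theorem}

Let the slice $t=1$ satisfy (\ref{round}). Then $V\ge2\pi^2a^3$, that
is, $a\le R(1)$. Apply Lemma \ref{gap} to $\bar\omega,\bar w$. By Lemma
\ref{avg}, we may take $\ell=\frac32Da$, and
$\int\vol_{\bar w}\ge V/8$. For two-forms
$|\cdot|_{\hat h}\le D^2a^2|\cdot|_{h_1}$, while
$d\hat V\le a^{-3}dV$. Therefore
$$
\int|\cF|_{\hat h}\,d\hat V\le CD^2a^{-1}V\sqrt{\varepsilon_*}.
$$
Dividing (\ref{gapeq}) by $V$, we obtain, with an absolute constant
$c_1$,
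$$
1\le c_1\frac{D^2}{as}\,\frac{\sin^2s}{s^2}
+CD^4as\,e^{cDas}\sqrt{\varepsilon_*}.
$$
Choose $s=\min(\pi,\,2c_1D^2/a)$. The first term on the right is then
at most $\frac12$, so
\begin{equation}\label{key}
1\le CD^4as\,e^{cDas}\sqrt{\varepsilon_*}.
\end{equation}

If $Da\le1$, the bounds $s\le\pi$ and $\varepsilon_*\le12$ turn
(\ref{key}) into $1\le CD^4a$. If $Da>1$, this inequality is trivial.
Since $a\le R(1)$, the first part of (\ref{step}) follows. Using
$as\le2c_1D^2$ in (\ref{key}) instead gives
$\varepsilon_*\ge\exp(-CD^3)$. By (\ref{loss}), the second part
follows after enlarging $C$. This proves (a).

Suppose now that $t_1,\dots,t_n\in[t_0,t_+/4]$ are times of $D$-round
slices, with $t_{j+1}\ge3t_j$. By (a) and the monotonicity of $R/t$,
$$
\frac1{CD^4}\le\frac{R(t_n)}{t_n}
\le e^{-(n-1)\eta}\,\frac{R(t_0)}{t_0}.
$$
Hence $n-1\le\eta^{-1}\log(CD^4R(t_0)/t_0)$, which proves (c). Part (b)
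is trivial if $t_+<4t_0$. Otherwise take $t_j=3^{j-1}t_0$, with $n$ as
large as possible. Then $t_+<12\cdot3^{n-1}t_0$, and (\ref{life})
follows.\qed

\section{Two cases with no hypothesis on shape}
\subsection{Dust with non-negative scalar curvature}

By a {\em dust universe} we mean a solution with $T_{ab}=0$ whose
initial slice has $G_{0a}=0$ and $G_{00}>0$. In comoving coordinates,
the Bianchi identity gives $\partial_t(vG_{0i})=0$ and
$\partial_t(vG_{00})=v\nabla^iG_{0i}$ (cf.\ \cite{KT,KMR}). Thus
$G_{0a}=0$ and $G_{00}=m(x)/v$ at all times, with $m>0$. The metric
solves the Einstein equation for irrotational dust of density
$\rho+\rho_d$, and (E) holds with $N=1$.

The next result is an inhomogeneous version of the rule that a
Friedmann universe with $k=1$ does not last forever.

\begin{theorem}\label{psc}
If a dust universe has $\Sc\ge0$ everywhere from some time on, then
$t_+<\infty$.
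\end{theorem}

\begin{proof}
Suppose $t_+=\infty$, and move $t_0$ forward so that $\Sc\ge0$
throughout. By (\ref{theta}), $\theta\ge0$, so $v\ge1$. Put
$\Delta=\theta^2/3-m/v$. By (\ref{gauss}) and (\ref{ray}),
$$
\Sc=|\sigma|^2-2\Delta,\qquad
\dot\Delta=-\tfrac23\theta(\Delta+|\sigma|^2).
$$
Consequently
\begin{equation}\label{mono}
\partial_t(v^{2/3}\Delta)=-\tfrac23\theta v^{2/3}|\sigma|^2\le0,\qquad
\partial_t(v^2\Delta)=-\tfrac23\theta v^2\,\Sc\le0 .
\end{equation}

Suppose $\Delta<0$ at some event. Afterwards, on that $t$-line,
$m/v\ge-\Delta\ge bv^{-2/3}$ for some $b>0$, so $v$ is bounded. Then
$\dot\theta\le-m/(2v)$ contradicts $\theta\ge0$. Hence $\Delta\ge0$,
and (\ref{mono}) gives $\Delta\le Cv^{-2}$. In this proof constants
depend on the solution, but not on $t$ or $x$.

It follows that $(\partial_t\sqrt v)^2=\frac34(m+v\Delta)$ lies between
two positive constants. So $v$ is uniformly comparable to $t^2$, and
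$\theta$ to $1/t$. Integrating the first equation of (\ref{mono}), we
get
$$
\int_t^{2t}|\sigma|^2dt'\le Ct^{-3},\qquad\hbox{hence}\qquad
\int_t^{2t}|\sigma|\,dt'\le Ct^{-1}.
$$
Thus $\int_{t_0}^\infty|\sigma|\,dt\le C$. Since
$\partial_t(v^{-2/3}h)=2v^{-2/3}h\sigma$, the metric $h_t$ is uniformly
comparable to $t^{4/3}h_{t_0}$. All slices are then $D$-round with a
single $D$, contrary to Theorem \ref{main}.
\end{proof}

\subsection{A universe with a mirror}

A {\em mirror} is a two-sphere $\Pi$ that is the fixed set of an
involution of $S^3$ preserving every $h_t$. Such surfaces are totally
geodesic, a fact used for lattice cosmologies in \cite{CGR}. We take
the third frame vector normal to $\Pi$.

\begin{theorem}\label{mirror}
If a universe has a mirror on which $\cR_{00}\ge0$ and $T_{33}\ge0$,
then $t_+<\infty$.
\end{theorem}

\begin{proof}
Suppose $t_+=\infty$. On $\Pi$, symmetry gives $K_{13}=K_{23}=0$. Let
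$\tau=K_{11}+K_{22}$, let $\alpha$ be the area form of $\Pi$, and let
$\mathcal K$ be its Gauss curvature. Then $\dot\alpha=\tau\alpha$. From
(\ref{ray}), (\ref{evo}) and the Gauss equation for $\Pi$,
$$
0\le G_{33}=-\mathcal K-\dot\tau-\tfrac12\tau^2
-\tfrac12\sum_{i,j\le2}K_{ij}^2
\le-\mathcal K-\dot\tau-\tfrac34\tau^2 .
$$
Put $\xi=t\tau-2$ and $\zeta=3-t\theta$, and let a prime denote
$t\partial_t$. By (\ref{theta}), $0\le\zeta\le3$. We have
$t(X_{11}+X_{22})=\xi$ and $tX_{33}=-(\xi+\zeta)$. The last inequality
and (\ref{z}) therefore give
$$
\xi'\le-1-2\xi-\tfrac34\xi^2-t^2\mathcal K,\qquad
\zeta'\ge-\zeta+\tfrac12\xi^2+(\xi+\zeta)^2 .
$$
Define
$$
Q=\int_\Pi\Bigl(\xi+2+\frac4{1+\zeta}\Bigr)\frac\alpha{t^2}.
$$
Since $(\alpha/t^2)'=\xi\alpha/t^2$, these inequalities yield
$$
Q'\le-\int_\Pi\mathcal K\alpha
-\int_\Pi\frac{P}{(1+\zeta)^2}\,\frac\alpha{t^2},
$$
$$
P=\bigl(6-\tfrac14(1+\zeta)^2\bigr)\xi^2+4(\zeta-1)\xi
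+(\zeta-1)^2+4\zeta^2 .
$$
For $0\le\zeta\le1$ we have $P\ge(2\xi+\zeta-1)^2$. For
$1\le\zeta\le3$ we have
$P\ge2\xi^2+4(\zeta-1)\xi+5(\zeta-1)^2\ge0$. The Gauss--Bonnet theorem
now gives $Q'\le-4\pi$, so $Q\to-\infty$. But
$Q\ge\dot{\mathcal A}/t$, where $\mathcal A$ is the area of $\Pi$. The
area would eventually become negative, a contradiction.
\end{proof}

For a dust universe, a symmetry of the initial data persists, by
uniqueness for the Einstein--dust system \cite{Fr}. In that case
Theorem \ref{mirror} makes no assumption about the evolution: all
mirror-symmetric dust data on $S^3$ have a finite lifetime.

\section{On critical density}
\subsection{Treatment with Friedmann symmetry}

The local critical density is $\rho_c=\theta^2/3$. By (\ref{gauss}),
\begin{equation}\label{crit}
\rho-\rho_c=\tfrac12(\Sc-|\sigma|^2)-\rho_d .
\end{equation}
In the closed Friedmann model $\Sc=6/R^2$, $\sigma=0$ and
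$\rho_d=3L/R^3$, so (\ref{crit}) is the criterion $R<L$ of \cite{M}.

For dust, $\dot R^2+1=R_{\max}/R$, and the whole cycle lasts
$\pi R_{\max}$. With $t_0=R(t_0)/\dot R(t_0)$, this gives
$t_+/t_0\sim\pi(R(t_0)/t_0)^3$ as $R(t_0)/t_0\to\infty$. The power-law
form of (\ref{life}) thus cannot be improved. We make no claim that
its exponent is optimal.

\subsection{Treatment without symmetry}

The following construction is a routine use of the localization
argument in \cite{Ri}. It shows that the lifetime theorems concern a
large class of subcritical universes.

\begin{proposition}
Let $h_*$ be any smooth metric on $S^3$, let $0<\Omega_0<1$, and let
$t_1>1$. For every large $\lambda$ there is a dust universe on
$[1,t_1]\times S^3$, with $h_1=\lambda^2h_*$, in which $\theta>0$ and
$0<\rho<\Omega_0\rho_c$ everywhere. As $\lambda\to\infty$, the metrics
$\lambda^{-2}t^{-4/3}h_t$ converge uniformly to $h_*$.
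\end{proposition}

\begin{proof}
At $t=1$ take $h=\lambda^2h_*$ and $K=\frac23I$. Then $G_{0a}=0$ and
$G_{00}=\frac43+\frac12\lambda^{-2}\Sc(h_*)$, which is positive for
large $\lambda$. These are Einstein--dust data with the dust at rest.
In normal coordinates on balls of any fixed radius, they converge with
all derivatives to the Einstein--de Sitter data at $t=1$, uniformly in
the centre.

The Einstein--dust system reduces to a symmetric hyperbolic system in
a comoving frame \cite{Fr}. Its solutions are therefore unique, have a
finite domain of dependence, and depend continuously on the data over
compact time intervals. For large $\lambda$, the local solutions exist
up to $t_1$, fit together, and are uniformly close to the Einstein--de
Sitter solution. The flow is geodesic and irrotational, so the metric
has the form (\ref{metric}), and $G_{00}/\rho_c\to1$ uniformly. Take
$\rho=\frac12\Omega_0G_{00}$, which is a conserved dust density, and
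assign the rest of $G_{00}$ to $\rho_d$.
\end{proof}

\subsection{Contraposition}

In \cite{M}, both the existence of a subcritical era and its end are
obtained for the round sphere. Here the era is shown to occur for
every shape, with an arbitrarily small density and for an arbitrarily
large expansion factor. Under (E), it can be eternal only if the shape
of space degenerates without bound. For dust, an eternal universe must
also have negative scalar curvature somewhere at arbitrarily late
times, and it cannot have a mirror. In particular, the globally static
and stationary dust regimes of \cite{Bu} cannot persist on $S^3$ with
bounded distortion.

These results have two limits. First, $t_+<\infty$ means that the
evolution in cosmic time ends. This may happen through a local
collapse or a caustic, and need not be a collapse of all space. For
irrotational dust in general relativity, the conclusion is that some
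dust particle has a finite future lifetime in the maximal development.
Second, we have not decided whether a universe on $S^3$ that obeys (E)
and has no mirror can last forever while its shape degenerates. The
general recollapse problem is therefore not settled here.

\begin{thebibliography}{99}
\bibitem{M} V.~S.~Mashkevich, Indeterministic quantum gravity III.
Gravidynamics versus geometrodynamics: revision of the Einstein
equation, arXiv preprint (March 1996).
\bibitem{KT} K.~V.~Kucha\v r and C.~G.~Torre, Phys.\ Rev.\ D {\bf 43},
419 (1991).
\bibitem{Mu} S.~Mukohyama, Phys.\ Rev.\ D {\bf 80}, 064005 (2009).
\bibitem{KMR} D.~E.~Kaplan, T.~Melia and S.~Rajendran,
arXiv:2305.01798; L.~Del Grosso, D.~E.~Kaplan, T.~Melia, V.~Poulin,
S.~Rajendran and T.~L.~Smith, arXiv:2405.06374.
\bibitem{BGT} J.~D.~Barrow, G.~J.~Galloway and F.~J.~Tipler, Mon.\
Not.\ R.\ Astron.\ Soc.\ {\bf 223}, 835 (1986).
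\bibitem{Bu} T.~Buchert, arXiv:gr-qc/0507028 and gr-qc/0509124.
\bibitem{LW} X.-F.~Lin and R.~M.~Wald, Phys.\ Rev.\ D {\bf 41}, 2444
(1990).
\bibitem{Bo} W.~B.~Bonnor, Class.\ Quantum Grav.\ {\bf 2}, 781 (1985).
\bibitem{Burnett} G.~A.~Burnett, arXiv:gr-qc/9308003 and gr-qc/9409011.
\bibitem{Sp} J.~Speck, arXiv:1709.06477.
\bibitem{CH} S.~Calogero and J.~M.~Heinzle, arXiv:1002.1913.
\bibitem{An} M.~T.~Anderson, Commun.\ Math.\ Phys.\ {\bf 222}, 533
(2001).
\bibitem{FM} A.~E.~Fischer and V.~Moncrief, Class.\ Quantum Grav.\
{\bf 19}, 5557 (2002).
\bibitem{Lott} J.~Lott, Collapsing in the Einstein flow,
arXiv:1701.05150.
\bibitem{CGR} T.~Clifton, D.~Gregoris and K.~Rosquist, Class.\ Quantum
Grav.\ {\bf 31}, 105012 (2014).
\bibitem{Fr} H.~Friedrich, Phys.\ Rev.\ D {\bf 57}, 2317 (1998).
\bibitem{Ri} H.~Ringstr\"om, Invent.\ Math.\ {\bf 173}, 123 (2008).
\end{thebibliography}
\end{document}
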